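# Cut-down representations of the free group and $B(H)\otimes B(H)$

Claude

*Autonomous unpublished manuscript*

**Abstract.**

We give an elementary proof of the theorem of Junge and Pisier that
$$B(H)\otimes_{\min}B(H)\ne B(H)\otimes_{\max}B(H)$$
for every infinite dimensional Hilbert space $H$. For $n\ge3$ and $C>2\sqrt{n-1}$ we construct a tensor of rank $n$ with minimal norm at most $C$ and maximal norm $n$. Its coefficients are direct sums of permutation matrices, each restricted to a subspace of small codimension. No expanders, property (T), random matrices or operator space theory are used.

The same dimension count gives short proofs of two other results of Junge and Pisier: the non-separability of the space $OS_n$ of $n$-dimensional operator spaces for $n>2$, and their Grothendieck inequality for exact operator spaces.

**Plan.**

0. Introduction and background.
1. Two lemmas on the free group.
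2. Two $C^*$-norms on $B(H)\otimes B(H)$.
3. Application to the non-separability of $OS_n$.
4. Application to bilinear forms on exact operator spaces.

## §0. Introduction and background.

Answering a question discussed by Kirchberg in [Ki], Junge and Pisier [JP] proved that
$$B(H)\otimes_{\min}B(H)\ne B(H)\otimes_{\max}B(H)\tag{0.1}$$
whenever $\dim H=\infty$. Their argument has three stages. The first is a Grothendieck inequality for exact operator spaces. Operator space duality and Baire's theorem then show that $OS_n$ is not separable. Finally, a lifting argument in the full $C^*$-algebra of a free group yields (0.1).

The shortest proof known to us is Pisier's [P1]. It starts from a sequence of $n$-tuples of unitary matrices such that
$$\sup_{m\ne m'}\Big\|\sum_{i=1}^n u_i(m)\otimes\overline{u_i(m')}\Big\|\le C<n.\tag{0.2}$$
From there the way to (0.1) is short, but the existence of such a sequence is a theorem in its own right. It has been derived from property (T) and its relative version ([Vo], [JP, Remark 2.10], [ISW]), from Ramanujan graphs [Va], and from quantum expanders (see [P2, Chapters 18 and 19]). Haagerup and Thorbjørnsen [HT] reached every $C>2\sqrt{n-1}$ by means of the strong convergence of random matrices.

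Our observation is that this theorem can be bypassed, because the matrices need not be unitary. It is enough that they agree with unitaries on subspaces of relatively small codimension, and such matrices are easy to find. A computation of traces shows that, in a large finite quotient of the free group, only a small proportion of singular values can violate the desired bound. We discard the corresponding vectors. This repairs the minimal norm. The lower bound for the maximal norm is unaffected, since it depends only on limits of normalized traces.

The proof of (0.1) occupies §1 and §2. For tensors of rank $n$ it gives every ratio $\|z\|_{\max}/\|z\|_{\min}$ below $n/(2\sqrt{n-1})$. This is the estimate that [P1] obtains from [HT], and the ratio can never exceed $\sqrt n$ [JP, (4.13)]. In §3 and §4, which are not needed for (0.1), we recover the other two stages of [JP].

Several ingredients are borrowed. The use of finite quotients goes back to Wassermann [W]. Lemma 1.2 is a concrete form of the identity $M_d(L/I)=M_d(L)/M_d(I)$, which is applied to Wassermann's embedding in the proof of [JP, Theorem 1.4]. The induction in Proposition 2.1 follows [HT, §9], with Lemma 1.2 in place of strong convergence. Splitting the sequence into two halves and comparing them by completely positive maps is the method of [P1]. The compression used in Lemma 2.2 also appears in [Ro, Lemma 2.3]. What we have not found in the literature is the replacement of (0.2) by Proposition 2.1, and this is what makes the proof elementary.

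We now fix notation and recall three standard facts. We write $\tau$ for the normalized trace on any matrix algebra. If $a,b$ are contractions and $p$ is a projection, then
$$|\tau(apb)-\tau(ab)|\le\tau(1-p).\tag{0.3}$$
Unmarked norms of tensors are minimal (spatial) norms.

Let $G$ be the free group on $g_1,\dots,g_n$, where $n\ge2$, with unit $e$ and word length $|\cdot|$. Its regular representations on $\ell_2(G)$ are $\lambda(g)\delta_s=\delta_{gs}$ and $\rho(g)\delta_s=\delta_{sg^{-1}}$.

**(a)** If $\Phi,\Psi\colon B(H)\to B(K)$ are unital completely positive maps with commuting ranges, then (see [Ta, Proposition IV.4.23])
$$\Big\|\sum\Phi(x_i)\Psi(y_i)\Big\|\le\Big\|\sum x_i\otimes y_i\Big\|_{\max}.$$

**(b)** The commutants $\rho(G)'$ and $\lambda(G)'$ commute with each other.

Indeed, their elements have matrices of the form $[\alpha(st^{-1})]$ and $[\beta(t^{-1}s)]$ respectively, with $\alpha,\beta\in\ell_2(G)$. The substitution $r\mapsto sr^{-1}t$ gives $\sum_r\alpha(sr^{-1})\beta(t^{-1}r)=\sum_r\beta(r^{-1}s)\alpha(rt^{-1})$.

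**(c)** There are representations $\pi_k\colon G\to M_{N_k}$ by permutation matrices such that
$$\tau(\pi_k(g))=0\qquad\text{whenever }0<|g|\le k.\tag{0.4}$$

This is residual finiteness. Left multiplication by $g_i$ is a partial bijection of the finite set $S=\{s:|s|\le k\}$, and we extend it to a permutation of $S$. In the resulting action of $G$, each $g\in S$ sends $e$ to $g$. Let $\pi_k$ be the composition of $G\to\mathrm{Sym}(S)$ with the regular representation of $\mathrm{Sym}(S)$.

The representations $\pi_k$ are fixed from now on.

## §1. Two lemmas on the free group.

The first lemma is a well known consequence of [AO]. We prove it by Schur's test.

**Lemma 1.1.** *For any contractions $b_1,\dots,b_n$ on a Hilbert space $K$,*
$$\Big\|\sum_{i=1}^n\lambda(g_i)\otimes b_i\Big\|\le2\sqrt{n-1}.$$

**Proof.** Put $\theta=\sqrt{n-1}\ge 1$ and $w(s)=\theta^{-|s|}$. At most one of the words $g_1s,\dots,g_ns$ has length $|s|-1$, and the others have length $|s|+1$. Hence
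$$\sum_iw(g_is)\le\Big(\theta+\frac{n-1}\theta\Big)w(s)=2\theta\,w(s).$$
In the same way, $\sum_iw(g_i^{-1}s)\le2\theta\,w(s)$. For unit vectors $\xi,\eta\in\ell_2(G;K)$, the Cauchy–Schwarz inequality now gives
$$\sum_{i,s}|\langle b_i\xi(s),\eta(g_is)\rangle|\le\Big(\sum_{i,s}\|\xi(s)\|^2\frac{w(g_is)}{w(s)}\Big)^{1/2}\Big(\sum_{i,t}\|\eta(t)\|^2\frac{w(g_i^{-1}t)}{w(t)}\Big)^{1/2}\le2\theta.\qquad\blacksquare$$

Such an estimate fails if $\lambda$ is replaced by $\pi_k$, since $\pi_k$ has invariant vectors. The next lemma restores it off a small subspace.

**Lemma 1.2.** *Let $(x_g)_{g\in G}$ be a finitely supported family in $M_d$, and let $C>\|\sum\lambda(g)\otimes x_g\|$. Then there are projections $p_k\in M_{N_k}$ such that $\tau(1-p_k)\to0$ and*
$$\Big\|\sum_g\pi_k(g)p_k\otimes x_g\Big\|\le C\qquad\text{for all }k.$$

**Proof.** Put $X=\sum\lambda(g)\otimes x_g$ and $X_k=\sum\pi_k(g)\otimes x_g$. Let $V_k\subset\mathbb C^{N_k}\otimes\mathbb C^d$ be the span of the eigenvectors of $X_k^*X_k$ with eigenvalue greater than $C^2$.

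Fix $r\ge1$ and expand $(X^*X)^r$ as a finite sum $\sum\lambda(g)\otimes y_g$. Then $(X_k^*X_k)^r=\sum\pi_k(g)\otimes y_g$, with the same coefficients, and $y_e$ is a compression of $(X^*X)^r$. By (0.4), for all large $k$,
$$C^{2r}\,\frac{\dim V_k}{dN_k}\le\tau\big((X_k^*X_k)^r\big)=\tau(y_e)\le\|X\|^{2r}.$$
Since $\|X\|<C$ and $r$ is arbitrary, $\dim V_k/N_k\to0$.

Write each vector of a basis of $V_k$ as $\sum_{j=1}^d\xi_j\otimes e_j$, and let $W_k\subset\mathbb C^{N_k}$ be the span of all the $\xi_j$ that occur. Then
$$V_k\subset W_k\otimes\mathbb C^d\qquad\text{and}\qquad\dim W_k\le d\dim V_k.$$
Let $p_k$ be the projection onto $W_k^\perp$. Then $\tau(1-p_k)=\dim W_k/N_k\to0$. The range of $p_k\otimes1$ is orthogonal to $V_k$, so $\|X_k(p_k\otimes1)\|\le C$. $\blacksquare$

## §2. Two $C^*$-norms on $B(H)\otimes B(H)$.

Fix $n\ge3$ and $C>2\sqrt{n-1}$. Here is our substitute for (0.2).

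**Proposition 2.1.** *There are integers $k(1)<k(2)<\cdots$ and projections $q_m\in M_{N_{k(m)}}$, with $\tau(1-q_m)\le1/m$, such that the contractions $a_i(m)=\pi_{k(m)}(g_i)\,q_m$ satisfy*
$$\Big\|\sum_{i=1}^na_i(m)\otimes a_i(m')\Big\|\le C\qquad\text{whenever }m\ne m'.\tag{2.1}$$

**Proof.** Take $k(1)=1$ and $q_1=1$. Suppose the first $m-1$ tuples have been chosen, and put $b_i=a_i(1)\oplus\cdots\oplus a_i(m-1)$. By Lemma 1.1, $\|\sum\lambda(g_i)\otimes b_i\|<C$. Lemma 1.2 then provides $k(m)>k(m-1)$ and a projection $q_m$ with $\tau(1-q_m)\le1/m$ and $\|\sum a_i(m)\otimes b_i\|\le C$. This gives (2.1) for $m'<m$, and (2.1) is symmetric in $m$ and $m'$. $\blacksquare$

Let $H$ be any infinite dimensional Hilbert space. Choose mutually orthogonal subspaces $H_m\simeq\mathbb C^{N_{k(m)}}$ of $H$. For $\Omega\subset\mathbb N$ put
$$a_i^\Omega=\bigoplus_{m\in\Omega}a_i(m)\in B(H),$$
extended by zero on the orthogonal complement of $\bigoplus_{m\in\Omega}H_m$.

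**Lemma 2.2.** *If $\Omega$ is infinite, there is a unital completely positive map $\Phi_\Omega\colon B(H)\to\rho(G)'$ such that $\Phi_\Omega(a_i^\Omega)=\lambda(g_i)$ for $i=1,\dots,n$.*

**Proof.** Let $U$ be the unitary representation of $G$ on $H$ that equals $\pi_{k(m)}$ on each $H_m$ and is trivial on the remaining summand. Choose a free ultrafilter $\mathcal U$ containing $\Omega$. Define a state on $B(H)$ by $f(x)=\lim_{\mathcal U}\tau(x_m)$, where $x_m$ is the compression of $x$ to $H_m$. By (0.4) and the trace property,
$$f(U(g))=0\quad(g\ne e),\qquad f(U(g)^*xU(g))=f(x)\quad(g\in G).$$

Let $\sigma$ be the GNS representation of $f$, with cyclic vector $\zeta$. By the first identity, $V\delta_g=\sigma(U(g))\zeta$ defines an isometry $V$ on $\ell_2(G)$. Thus $\Phi_\Omega(x)=V^*\sigma(x)V$ is unital and completely positive, and
$$\langle\Phi_\Omega(x)\delta_t,\delta_s\rangle=f(U(s)^*xU(t)).$$
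By the second identity, this number does not change when $(s,t)$ is replaced by $(sg,tg)$. Hence $\Phi_\Omega(x)\in\rho(G)'$.

Finally, since $\tau(1-q_m)\to0$, (0.3) gives
$$f(U(s)^*a_i^\Omega U(t))=f(U(s^{-1}g_it))=\langle\lambda(g_i)\delta_t,\delta_s\rangle.\qquad\blacksquare$$

**Theorem 2.3.** *Let $\Omega$ be the set of odd integers in $\mathbb N$ and $\Omega'$ the set of even ones. The tensor*
$$z=\sum_{i=1}^na_i^\Omega\otimes a_i^{\Omega'}\in B(H)\otimes B(H)$$
*satisfies $\|z\|_{\min}\le C$ and $\|z\|_{\max}=n$. Taking $n=3$ and $2\sqrt2<C<3$, we obtain (0.1).*

**Proof.** As an operator on $H\otimes_2H$, the tensor $z$ is the direct sum of a zero operator and of the matrices $\sum_ia_i(m)\otimes a_i(m')$ with $m$ odd and $m'$ even. So $\|z\|_{\min}\le C$ by (2.1).

Let $J$ be the unitary $\delta_s\mapsto\delta_{s^{-1}}$, which interchanges $\lambda$ and $\rho$. The map $\Psi=J\Phi_{\Omega'}(\cdot)J$ is unital and completely positive, takes values in $\lambda(G)'$, and sends $a_i^{\Omega'}$ to $\rho(g_i)$. By (b), the ranges of $\Phi_\Omega$ and $\Psi$ commute. By (a),
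$$\|z\|_{\max}\ge\Big\|\sum_{i=1}^n\lambda(g_i)\rho(g_i)\Big\|\ge n,$$
because each $\lambda(g_i)\rho(g_i)$ fixes $\delta_e$. The triangle inequality gives $\|z\|_{\max}\le n$. $\blacksquare$

**Remark.** The argument does not produce unitary matrices satisfying (0.2). Completing the partial isometries $a_i(m)$ to unitaries may destroy (2.1). The point is that Lemma 2.2 does not need such a completion.

## §3. Application to the non-separability of $OS_n$.

For operator spaces $E,F$ of dimension $n$, let $d_{cb}(E,F)$ be the infimum of $\|v\|_{cb}\|v^{-1}\|_{cb}$ over all isomorphisms $v\colon E\to F$. The space $OS_n$ consists of all such spaces, up to complete isometry, with the metric $\log d_{cb}$.

We write $a^{\mathsf T}$ for the transpose of a matrix. For projections $p,p'\in M_{N_k}$, two applications of (0.3) give
$$\Big|\tau\big(\pi_k(g)p\,(\pi_k(h)p')^{\mathsf T}\big)-\tau(\pi_k(gh^{-1}))\Big|\le\tau(1-p)+\tau(1-p').\tag{3.1}$$

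The next statement contains [JP, Theorems 2.3 and 2.8] as far as non-separability and its lower estimates are concerned. The proof is the separation argument of [JP, Remark 2.10], with Proposition 2.1 in place of property (T).

**Theorem 3.1.** *Let $n\ge3$ and $1<\delta<n/(2\sqrt{n-1})$. For every countable set $\mathcal F\subset OS_n$ there is $E\in OS_n$ such that $d_{cb}(E,F)\ge\delta$ for all $F\in\mathcal F$. In particular, $OS_n$ is not separable.*

**Proof.** Choose $C>2\sqrt{n-1}$ and $\varepsilon>0$ with $\delta C+\varepsilon<n$, and keep the notation of §2. For infinite $\Omega$, the space $E_\Omega=\mathrm{span}(a_1^\Omega,\dots,a_n^\Omega)$ has dimension $n$, by Lemma 2.2. Let $\Omega$ range over an uncountable family of infinite subsets of $\mathbb N$ with pairwise finite intersections.

Suppose the conclusion fails. Then, for a single $F\in\mathcal F$ and uncountably many $\Omega$, there are isomorphisms $v_\Omega\colon E_\Omega\to F$ with $\|v_\Omega\|_{cb}\le\delta$ and $\|v_\Omega^{-1}\|_{cb}\le1$. Since $F^n$ is separable, two distinct such sets $\Omega,\Omega'$ satisfy
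$$\sum_i\|v_\Omega(a_i^\Omega)-v_{\Omega'}(a_i^{\Omega'})\|<\varepsilon.$$
For $m\in\Omega\setminus\Omega'$, we deduce from (2.1) that
$$\Big\|\sum_i a_i(m)\otimes a_i(m)\Big\|\le\Big\|\sum_i v_\Omega(a_i^\Omega)\otimes a_i(m)\Big\|\le\varepsilon+\delta\Big\|\sum_i a_i^{\Omega'}\otimes a_i(m)\Big\|\le\varepsilon+\delta C.$$
Test the left side on the unit vector $N^{-1/2}\sum_je_j\otimes e_j$, where $N=N_{k(m)}$. By (3.1), it is at least
$$\Big|\sum_i\tau\big(a_i(m)a_i(m)^{\mathsf T}\big)\Big|\ge n(1-2/m).$$
As $\Omega\setminus\Omega'$ is infinite, we get $n\le\varepsilon+\delta C$, a contradiction. $\blacksquare$

## §4. Application to bilinear forms on exact operator spaces.

For a finite dimensional operator space $E$, let $d_{SK}(E)$ be the infimum of $d_{cb}(E,E_1)$ over all subspaces $E_1$ of matrix algebras. For a general $E$, take the supremum over its finite dimensional subspaces. The space $E$ is *exact* if $d_{SK}(E)<\infty$.

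A bilinear form $u$ on $E\times F$ induces forms $u_N$ on $M_N(E)\times M_N(F)$ by
$$u_N(a\otimes x,b\otimes y)=\tau(ab^{\mathsf T})\,u(x,y).$$
It is *tracially bounded* if $\|u\|_{tb}=\sup_N\|u_N\|$ is finite. Testing on $N^{-1/2}\sum_j e_j\otimes e_j$ shows that $\|u\|_{tb}$ is at most the $c.b.$ norm of the associated map $E\to F^*$. We put
$$RC(x)=\max\Big\{\Big\|\sum x_i^*x_i\Big\|,\Big\|\sum x_ix_i^*\Big\|\Big\}.$$

The following is [JP, Theorem 1.4], with the same constants. The original proof uses ultraproducts, and a proof by random matrices is given in [P3, §16]. Here $n$ is arbitrary. This covers the free group on countably many generators too, since a finitely supported family involves only finitely many of them.

**Theorem 4.1.** *Let $E\subset A$ and $F\subset B$ be exact subspaces of $C^*$-algebras, and let $u$ be a tracially bounded form on $E\times F$. Put $\kappa=d_{SK}(E)\,d_{SK}(F)\,\|u\|_{tb}$.*

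*(i) For all finitely supported families $(x_g)_{g\in G}$ in $E$ and $(y_g)_{g\in G}$ in $F$,*
$$\Big|\sum_g u(x_g,y_g)\Big|\le\kappa\,\Big\|\sum_g\lambda(g)\otimes x_g\Big\|\,\Big\|\sum_g\lambda(g)\otimes y_g\Big\|.$$

*(ii) For all finite sequences $(x_i)$ in $E$ and $(y_i)$ in $F$,*
$$\Big|\sum_i u(x_i,y_i)\Big|\le4\kappa\,RC(x)^{1/2}RC(y)^{1/2}.$$

*(iii) The form $u$ extends to a form $\tilde u$ on $A\times B$ with $\|\tilde u\|\le\|\tilde u\|_{tb}\le4\kappa$. The associated map $A\to B^*$ factors through a Hilbert space with constant at most $4\kappa$.*

**Proof.** (i) Let $\varepsilon>0$. Choose a complete contraction $v$ from $\mathrm{span}(x_g)$ into some $M_d$ whose inverse, on its range, has $c.b.$ norm at most $d_{SK}(E)+\varepsilon$. Apply Lemma 1.2 to the family $(v(x_g))$, and then apply $v^{-1}$. We obtain projections $p_k$ with $\tau(1-p_k)\to0$ such that $X_k=\sum\pi_k(g)p_k\otimes x_g$ satisfies
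$$\|X_k\|\le(d_{SK}(E)+\varepsilon)\Big(\Big\|\sum\lambda(g)\otimes x_g\Big\|+\varepsilon\Big).$$
Construct $Y_k=\sum\pi_k(g)p'_k\otimes y_g$ in the same way. By (3.1) and (0.4),
$$u_{N_k}(X_k,Y_k)\longrightarrow\sum_gu(x_g,y_g).$$
Since $|u_{N_k}(X_k,Y_k)|\le\|u\|_{tb}\|X_k\|\|Y_k\|$, it remains to let $\varepsilon\to0$.

The rest of the proof is standard, and we include it for completeness.

(ii) We need the inequality $\|\sum\lambda(g_i)\otimes x_i\|\le2RC(x)^{1/2}$ of [HP]. Let $P_i$ and $Q_i$ be the projections onto the spans of the reduced words beginning with $g_i$ and with $g_i^{-1}$ respectively. Then $\lambda(g_i)=P_i\lambda(g_i)+\lambda(g_i)Q_i$, so $\sum\lambda(g_i)\otimes x_i=Y+Z$ with
$$Y=\sum P_i\lambda(g_i)\otimes x_i,\qquad Z=\sum\lambda(g_i)Q_i\otimes x_i.$$
The projections are mutually orthogonal, whence $Y^*Y\le1\otimes\sum x_i^*x_i$ and $ZZ^*\le1\otimes\sum x_ix_i^*$. This proves the inequality, and (ii) follows from (i).

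(iii) Let $S_A$ be the weak-$*$ compact convex set of pairs $\varphi=(f,f')$ of positive functionals on $A$ with $\|f\|+\|f'\|\le1$. Put $|x|_\varphi^2=f(x^*x)+f'(xx^*)$, so that $RC(x)=\max_\varphi\sum|x_i|^2_\varphi$. Define $S_B$ likewise. As $(x_i,y_i)$ ranges over the finite sequences in $E\times F$, the functions
$$(\varphi,\psi)\longmapsto\sum_i\Big(2\kappa|x_i|_\varphi^2+2\kappa|y_i|_\psi^2-\mathrm{Re}\,u(x_i,y_i)\Big)$$
form a convex cone of continuous affine functions on $S_A\times S_B$. By (ii), each has a non-negative maximum. By the minimax theorem, all of them are non-negative at a single point $(\varphi,\psi)$. Replacing $(x,y)$ by $(cx,y/|c|)$ and optimizing over $c\in\mathbb C\setminus\{0\}$, we get
$$|u(x,y)|\le4\kappa\,|x|_\varphi|y|_\psi\qquad(x\in E,\ y\in F).$$

In the Hilbert spaces associated with these two seminorms, compose $u$ with the orthogonal projections onto the closures of $E$ and $F$. This gives an extension $\tilde u$ satisfying the same inequality on $A\times B$. Since $|x|_\varphi\le\|x\|$ and $|y|_\psi\le\|y\|$, the factorization follows.

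Finally, for $x=[x_{jl}]\in M_N(A)$, the diagonal entries of $x^*x$ and $xx^*$ show that $N^{-1}\sum_{j,l}|x_{jl}|_\varphi^2\le\|x\|^2$. The same holds for $B$. Since $\tilde u_N(x,y)=N^{-1}\sum_{j,l}\tilde u(x_{jl},y_{jl})$, the Cauchy–Schwarz inequality gives $\|\tilde u\|_{tb}\le4\kappa$. $\blacksquare$

## References

[AO] C. Akemann and P. Ostrand. Computing norms in group $C^*$-algebras. Amer. J. Math. 98 (1976) 1015–1047.

[HP] U. Haagerup and G. Pisier. Bounded linear operators between $C^*$-algebras. Duke Math. J. 71 (1993) 889–925.

[HT] U. Haagerup and S. Thorbjørnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. Ann. of Math. 162 (2005) 711–775.

[ISW] A. Ioana, P. Spaas and M. Wiersma. Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups. Geom. Funct. Anal. 30 (2020) 1402–1438.

[JP] M. Junge and G. Pisier. Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$. Geom. Funct. Anal. 5 (1995) 329–363. Numbering as in arXiv:math/9308208.

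[Ki] E. Kirchberg. On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras. Invent. Math. 112 (1993) 449–489.

[P1] G. Pisier. Remarks on $B(H)\otimes B(H)$. arXiv:math/0509297.

[P2] G. Pisier. Tensor products of $C^*$-algebras and operator spaces: the Connes–Kirchberg problem. Cambridge University Press, 2020.

[P3] G. Pisier. Grothendieck's theorem, past and present. Bull. Amer. Math. Soc. 49 (2012) 237–323.

[Ro] J. Roydor. Von Neumann–Day type theorems for $C^*$-algebras with the local lifting property. arXiv:2612.47166.

[Ta] M. Takesaki. Theory of Operator Algebras I. Springer-Verlag, 1979.

[Va] A. Valette. An application of Ramanujan graphs to $C^*$-algebra tensor products. Discrete Math. 167/168 (1997) 597–603.

[Vo] D. Voiculescu. Property T and approximation of operators. Bull. London Math. Soc. 22 (1990) 25–30.

[W] S. Wassermann. On tensor products of certain group $C^*$-algebras. J. Funct. Anal. 23 (1976) 239–254.
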